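\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\ra}{\rightarrow}
\newcommand{\Dbar}{\bar{D}}
\newcommand{\zb}{\bar{\zeta}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ord}{{\cal O}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}

\begin{center}
{\Large \bf $D$ Meson Production in Neutrino DIS and\\[2mm]
Gluon-Free Extraction of the\\[2mm]
Polarized Strange Quark Distribution}

\vspace{1.5cm}
{\bf Abstract}
\end{center}

Charm production in neutrino scattering on a polarized proton is analyzed
with the charm mass retained. At $\ord(\alpha_s)$ the gluon is shown to enter
all three spin structure functions through one function of a rescaled Bjorken
variable. From this we construct combinations of measured structure functions
in which the polarized gluon distribution cancels identically, and we prove
that no cut on the $D$ meson energy fraction has this property. The polarized
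strange and antistrange distributions then follow from data at a single $Q^2$,
without gluon input or a fragmentation function. The extraction is extended to
$\ord(\alpha_s^2)$, exactly in the mass for the difference of the two
distributions, and up to singlet terms of order $\alpha_s^2m_c^2/Q^2$ for each
of them separately.

\clearpage
\setcounter{page}{1}

\section{Introduction}

The theory of heavy flavor production in deep inelastic scattering (DIS) has
reached high accuracy. In the fixed flavor number scheme (FFNS), whose partons
are the three light quarks and the gluon, charm is created at short distances
and its mass can be kept exactly. For unpolarized charged current (CC)
scattering the next-to-leading order (NLO) result \cite{Gottschalk,GKR} has
been extended to next-to-next-to-leading order (NNLO), first numerically
\cite{Berger} and recently in analytic form \cite{Caola,Klann}.

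Much less is known about the polarized parton distribution functions (PDFs)
\cite{Nocera}. The strange sea is a particular difficulty. Inclusive
electromagnetic data do not distinguish $\Delta s$ from $\Delta\bar s$, and
kaon data depend on fragmentation functions.

CC charm production selects $s$ with a neutrino beam and $\bar s$ with an
antineutrino beam, and has therefore been proposed as a probe of their
polarization \cite{KS,Forte}. Its spin-dependent coefficient functions are
known at NLO for massive charm \cite{KS,Spezzano}, and at NNLO for massless
quarks \cite{Borsa,Bonino}. The main obstacle to the extraction is boson-gluon
fusion. In an NLO study, Sudoh \cite{Sudoh} identified $\Dbar$ production as a
promising channel, but found a sizable gluon term which could not be separated,
so that $\Delta g$ had to be supplied by another experiment. Kretzer and
Stratmann \cite{KS} proposed a lower cut on the energy fraction $z$ of the
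meson. This reduces the gluon term by an amount which depends on the shape of
the gluon distribution.

In this work we eliminate the gluon term, for arbitrary $\Delta g$, from the
reactions
\begin{equation}
\nu+\vec p\ra l^-+D+X,\qquad \bar\nu+\vec p\ra l^++\Dbar+X .
\end{equation}
The subprocesses up to NLO are $W^+s(d)\ra c$, its real and virtual
corrections, and $W^+g\ra c\bar s(\bar d)$. The last of these has a simple
factorized form, Eq.~(\ref{master}). It allows the gluon term to be measured in
the same reaction and subtracted. The resulting NLO formulas for the strange
quark distribution, Eqs.~(\ref{local}) and (\ref{transverse}), are exact in the
charm mass. Their NNLO extension is given in Eqs.~(\ref{odd}) and
(\ref{nnlo}). All results are analytic and refer to leading twist.

\section{Charm Production in CC DIS}

The spin asymmetry is $A^D=d\Delta\sigma/d\sigma$, where $d\Delta\sigma$ and
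$d\sigma$ are half the difference and half the sum of the cross sections for
equal and opposite helicities of beam and target. With the usual variables
$x$, $y$, $Q^2=-q^2$ and the pole mass $m_c$, we set
\begin{equation}
\rho=\frac{m_c^2}{Q^2},\qquad \lambda=\frac1{1+\rho},\qquad
\xi=\frac{x}{\lambda},\qquad a_s=\frac{\alpha_s(\mu^2)}{2\pi},\qquad
L=\ln\frac{Q^2+m_c^2}{\mu^2}.
\end{equation}
Decomposed according to the helicity $h$ of the $W^+$, the neutrino cross
section is
\begin{equation}
\frac{d^2\Delta\sigma}{dx\,dy}
=\frac{G_F^2\,s\,V^2x}{\pi(1+Q^2/M_W^2)^2}
\left[G_-+\rho(1-y)\,G_0+(1-y)^2G_+\right],
\label{xsec}
\end{equation}
where $s$ is the squared center of mass energy and
$V^2=|V_{cs}|^2+|V_{cd}|^2$. The same expression defines $\bar G_h$ for
antineutrinos and $F_h$ for the unpolarized neutrino cross section. Three beam
energies at fixed $x$ and $Q^2$ separate the three structure functions.

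Unless a cut is stated, each event is weighted with its net charm, that is, the
number of charmed minus anticharmed hadrons (the reverse for $\bar\nu$). QCD
conserves this number. The weight therefore selects exactly the events in which
the $W$ couples to charm, and no fragmentation function appears.

We regard $G_h$ as a function of $\xi$ and denote a function and its moments
$f(N)=\int_0^1d\xi\,\xi^{N-1}f(\xi)$ by the same letter. A product of moments
stands for the convolution $(f\otimes g)(\xi)=\int_\xi^1(dv/v)f(v)g(\xi/v)$.
Through $\ord(a_s^2)$, factorization gives
\begin{equation}
G_h=C_h^q\,\Delta s'-C_h^{\bar q}\,\Delta\bar s'
+\Delta C_h^g\,\Delta g+\Delta C_h^{\rm ps}\,\Delta\Sigma ,
\label{fact}
\end{equation}
with $\Delta s'=(|V_{cs}|^2\Delta s+|V_{cd}|^2\Delta d)/V^2$ and the light
quark singlet $\Delta\Sigma$. By CP invariance, $\bar G_h$ is obtained by
exchanging $\Delta s'$ and $\Delta\bar s'$. Both $C_h^{\bar q}$ and
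$\Delta C_h^{\rm ps}$ start at $\ord(a_s^2)$.

The first two coefficients in Eq.~(\ref{fact}) are the {\em unpolarized} ones,
defined by $F_h=C_h^qs'+C_h^{\bar q}\bar s'+\mbox{singlet terms}$. To see this,
note that flavor conservation puts both $W$ vertices of a forward graph on the
same quark line. If this line is a closed loop, the graph belongs to the
singlet terms. At $\ord(a_s^2)$ such a loop is joined to an incoming quark by
two gluons, so that quarks and antiquarks have the same coefficient. If the
line is open, it is massless and has only vector vertices between each external
leg and the nearest $W$ vertex. The chiral projector can then be moved to the
external spinor, and only left-handed quarks and right-handed antiquarks
scatter. Their spin-dependent cross sections are $+1$ and $-1$ times the
unpolarized ones, whatever the value of $m_c$. The collinear subtractions
respect this relation in the standard polarized $\overline{\rm MS}$ scheme
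\cite{MSvN}, which we use throughout. In this scheme the vector and axial
non-singlet operators are renormalized alike. The argument was applied at NLO
in Ref.~\cite{KS}.

We write $C_h^q=b_h+a_sH_h+\ord(a_s^2)$, with $b_-=b_0=1$ and $b_+=0$. In terms
of the functions $H_{1,2,3}^q$ of Ref.~\cite{GKR}, Eqs.~(A1)--(A4), one has
$H_\mp=(H_1^q\pm H_3^q)/2$ and $H_0=H_1^q+2\Omega$, where
$2\Omega=(H_2^q-H_1^q)/(1-\lambda)$. Explicitly,
\begin{align}
H_+(v)&=C_F(1-v)\left[1-\frac{1-v}{2(1-\lambda v)}\right],\label{Hplus}\\
\Omega(v)&=\frac{C_F}{2}\left[\frac{\ln(1-\lambda)}{\lambda}\,\delta(1-v)
+\frac{(1-v)\,[(3\lambda-1)v-2(1-\lambda)]}{(1-\lambda)(1-\lambda v)}\right].
\end{align}

We now calculate $W^+(q)\,g(p)\ra c(p_c)\,\bar s(p_2)$. In units $2p\cdot q=1$
we put $\hat x=Q^2$ and $r=m_c^2=\rho\hat x$, and introduce the light-like
vector $n=q+\hat xp$. Let $\zeta=p\cdot p_c/p\cdot q$, $\zb=1-\zeta$, and let
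$\kappa$ be the transverse momentum of the charm quark. The mass-shell
conditions give
\begin{equation}
\kappa^2=\zeta\zb\,(1-u),\qquad u\equiv\hat x+\frac r\zeta .
\label{kin}
\end{equation}
We normalize two-component spinors by $\langle pn\rangle=[np]=1$, and choose
the azimuth so that the spinor of $p_2$ is
$\ket2=(\zb\ket n-\kappa\ket p)/\sqrt{\zb}$, and likewise for $|2]$.
The symbol $\ket\alpha[\beta|$ denotes the vector $e$ with
$\slashed e=\ket\alpha[\beta|+|\beta]\langle\alpha|$. The polarization vectors
of the $W$ and of the gluon are proportional to
\begin{equation}
\begin{gathered}
e_-=\ket p[n|,\qquad e_0=\ket n[n|+\hat x\ket p[p|,\qquad e_+=\ket n[p|,\\
g_L=\ket n[p|,\qquad g_R=\ket p[n| .
\end{gathered}
\end{equation}
After azimuthal integration the lepton tensor weights the squared amplitudes
for $e_-$, $e_0$, $e_+$ by $1$, $(1-y)/\hat x$, $(1-y)^2$. To match the
normalization of $G_0$ in Eq.~(\ref{xsec}), the square for $e_0$ must therefore
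be divided by $r$.

Without couplings, the sum of the two diagrams is
\begin{equation}
{\cal M}=-\bar u(p_c)\left[
\frac{\slashed e\,(\slashed p-\slashed p_2)\,\slashed g}{\zb}
+\frac{\slashed g\,(\slashed p_c-\slashed p+m_c)\,\slashed e}{\zeta}
\right]|2]\equiv\bar u(p_c)\ket X .
\end{equation}
Take $e=\ket\alpha[\beta|$ and $g=\ket\gamma[\delta|$. Using the Dirac equation
and $2g\cdot p_2=-2g\cdot p_c=\kappa$, we find
\begin{equation}
\ket X=\left(\frac{\kappa\,[\beta2]}{\zeta\zb}
-\frac{\langle p\gamma\rangle[\delta2][\beta p]}{\zb}\right)\ket\alpha
+\frac{[\delta p]\langle p\alpha\rangle[\beta2]}{\zeta}\,\ket\gamma ,
\end{equation}
where $[p2]=-\sqrt{\zb}$ and $[n2]=-\kappa/\sqrt{\zb}$. For
$\ket X=X_p\ket p+X_n\ket n$, the sum over charm spins is
\begin{equation}
\sum|{\cal M}|^2=[X|\slashed p_c\ket X
=\frac{(\zeta X_p-\kappa X_n)^2+rX_n^2}{\zeta}.
\end{equation}
The six cases are listed in Table~\ref{amps}.

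\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{cccc}
\hline
$h$ & gluon & $\sqrt{\zb}\,\ket X$ & $\sum|{\cal M}|^2$\\
\hline
$-$ & $L$ & $u\ket p$ & $u^2\,\zeta/\zb$\\
$-$ & $R$ & $-(1-u)\ket p$ & $(1-u)^2\,\zeta/\zb$\\
$0$ & $L$ & $u\ket n-\frac{\hat x\kappa}{\zeta}\ket p$
    & $r\,u^2/(\zeta\zb)+(1-u)(\hat x+u)^2$\\
$0$ & $R$ & $-(1-u)\ket n-\frac{(1+\hat x)\kappa}{\zeta}\ket p$
    & $r(1-u)^2/(\zeta\zb)+(1-u)(\hat x+u)^2$\\
$+$ & $L$ & $-\frac\kappa\zeta\ket n$
    & $(1-u)^2\,\zb/\zeta+r(1-u)/\zeta^2$\\
$+$ & $R$ & $-\frac\kappa\zeta\ket n-\frac{\zb}{\zeta}\ket p$
    & $u^2\,\zb/\zeta+r(1-u)/\zeta^2$\\
\hline
\end{tabular}
\caption{Helicity amplitudes for $W^+g\ra c\bar s$ with massive charm.}
\label{amps}
\end{table}

In each helicity channel the difference $L-R$ is proportional to $2u-1$. The
two-body phase space is flat in $\zeta$, so the overall factor is fixed by the
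collinear limit $\zeta\ra1$, where the first row must give the splitting
function $u^2/2$ times $1/\zb$. For $\zeta<1$ the spin-dependent coefficient
function is thus $a_s\,\omega_h(\zeta)\,\Delta P_{qg}(u)$, with
\begin{equation}
\Delta P_{qg}(u)=u-\frac12,\qquad
\omega_-=\frac1{\zb}-1,\qquad
\omega_0=\frac1{\zb}+\frac1\zeta,\qquad
\omega_+=1-\frac1\zeta .
\label{omega}
\end{equation}
For a gluon with momentum fraction $\eta$ one has $\hat x=x/\eta$, and hence
$u=\chi/\eta$ with $\chi=x(1+\rho/\zeta)$. The condition $\kappa^2\ge0$ is just
$\eta\ge\chi$. At fixed $\zeta$ the integral over $\eta$ is therefore the
complete convolution
\begin{equation}
\Phi(\chi)=(\Delta P_{qg}\otimes\Delta g)(\chi),
\end{equation}
which we set to zero for $\chi\ge1$.

It remains to subtract the pole at $\zeta=1$. In $4-2\epsilon$ dimensions its
residue is $\Delta P_{qg}(u)-\epsilon(1-u)$ \cite{Vogelsang}. The phase space
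supplies the factor $(k_T^2/\mu^2)^{-\epsilon}$, where by Eq.~(\ref{kin})
$k_T^2=\zb(\zeta Q^2+m_c^2)(1-u)/u$. We expand $\zb^{-1-\epsilon}$ and remove
the pole. This turns $1/\zb$ into a plus distribution on $[0,1]$ and leaves
\begin{equation}
b_h\,\delta(1-\zeta)\left[\Delta P_{qg}(u)\left(L+\ln\frac{1-u}{u}\right)
+1-u\right].
\label{endpoint}
\end{equation}
The moments of $\ln[(1-u)/u]$ are $-S_1(N-1)/N$, where $S_1$ is the harmonic
sum, and $\Delta P_{qg}(N)=(N-1)/[2N(N+1)]$. The bracket in
Eq.~(\ref{endpoint}) consequently has the moments
$\Delta P_{qg}(N)[L-S_1(N-1)]$, and it too contains $\Delta P_{qg}$ as a
factor. Since $-S_1(N-1)$ is the moment of ${\cal D}(v)=[1/(1-v)]_+$, the whole
gluon term is
\begin{equation}
\frac{dG_h^{g}}{d\zeta}=a_s\left\{
\omega_h(\zeta)\,\Phi\!\left(x+\frac{x\,m_c^2}{\zeta Q^2}\right)
+b_h\,\delta(1-\zeta)\left[L\,\Phi+{\cal D}\otimes\Phi\right](\xi)\right\}.
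\label{master}
\end{equation}

To integrate over $\zeta$ we substitute $v=\xi/\chi$, that is,
$\zeta=(1-\lambda)v/(1-\lambda v)$. In moment space $\Phi(\chi)$ becomes
$v^N\Phi(N)$, and three integrals occur:
\begin{gather}
\int_0^1d\zeta\,v^N=I_0(N),\qquad
\int_0^1\frac{d\zeta}{\zeta}\,v^N=I_1(N),\nonumber\\
\int_0^1d\zeta\,\frac{v^N-1}{1-\zeta}=-S_1(N-1)-I_1(N)-\ln(1-\lambda).
\end{gather}
Here $I_0(N)$ and $I_1(N)$ are the moments of
\begin{equation}
I_0(v)=\frac{(1-\lambda)v}{(1-\lambda v)^2},\qquad
I_1(v)=\frac1{1-\lambda v},
\end{equation}
and the third integral follows from
$d\zeta/\zb=[1/(1-v)-\lambda/(1-\lambda v)]\,dv$. The NLO structure functions
become
\begin{gather}
G_h=(b_h+a_sH_h)\,\Delta s'+a_sK_h\,\Phi ,\label{nlo}\\
K_0=\ell-2S_1(N-1),\qquad K_-=K_0-I_0-I_1,\qquad K_+=I_0-I_1\equiv-J,
\label{kernels}
\end{gather}
with $\ell=\ln[(Q^2+m_c^2)^2/(m_c^2\mu^2)]$.

Two checks are available. The sums $L+R$ of Table~\ref{amps}, integrated over
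$\zeta$ with the unpolarized end-point term, reproduce the three gluon
coefficient functions of Ref.~\cite{GKR}. Also, for $\lambda\ra1$ one has
$I_0\ra1$ and $I_1\ra-\ln(1-\lambda)-S_1(N-1)$. Then $K_-\Delta P_{qg}$ tends to
$[L-S_1(N-1)-1]\Delta P_{qg}$, the massless gluon coefficient of $g_1$ for one
quark \cite{ZvN}.

The spin-dependent $\ord(a_s)$ cross section itself was first obtained in the
$\overline{\rm MS}$ scheme in Ref.~\cite{KS}. To our knowledge its reduction to
the single function $\Phi$ has not been pointed out. The reduction is special
to the spin difference, since the terms common to $L$ and $R$ in
Table~\ref{amps} spoil it in the unpolarized case.

\section{Analytic Results}

In this section $Q^2$ is fixed and $\mu_F=\mu_R=\mu$ is arbitrary. Moments are
taken for ${\rm Re}\,N>1$. Each formula for $\Delta s'$ holds for
$\Delta\bar s'$ when barred and unbarred quantities are exchanged.

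We first show that cuts in $z$ cannot remove the gluon. At fixed $x$ and $Q^2$,
a weight $f(z)$ on the meson gives the charm quark the weight
$\int_0^1dz'D_c(z')f(\zeta z')$, where $D_c$ is the fragmentation function.
Combining data at several $y$ gives a separate weight $w_h(\zeta)$ for each
helicity. We allow any bounded $w_h$ which are Lipschitz continuous at
$\zeta=1$; this includes a sharp cut $z>z_{\min}$. The Born term has the
coefficient $b_w=w_-(1)+w_0(1)$. By Eq.~(\ref{master}), the gluon coefficient
function has the moments $a_s\Delta P_{qg}K_w$, with
\begin{equation}
K_w(N)=\sum_h\left\{w_h(1)K_h(N)
+\int_0^1d\zeta\;\omega_h(\zeta)\,[w_h(\zeta)-w_h(1)]\,v^N\right\}.
\end{equation}
For real $N\ge1$ the integrand is uniformly bounded, because
$v/\zeta\le1/(1-\lambda)$. By dominated convergence the integral tends to zero
as $N\ra\infty$, as do $I_0$ and $I_1$. Thus $K_w=-2b_w\ln N+\ord(1)$, and the
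moments of the coefficient function behave as $-a_sb_w\ln N/N$. If the gluon
term vanished for every $\Delta g$, the coefficient function would vanish on
$(\xi,1)$ and its moments would be $\ord(\xi^N)$. This is possible only for
$b_w=0$. Hence no choice of weights and scale removes the gluon while keeping
the Born term, even if the choice depends on $x$.

The gluon can be removed by combining different values of $x$. Consider
\begin{equation}
U_0=\tfrac12(G_0-G_-+G_+),\qquad U_1=\tfrac12(G_0-G_--G_+).
\end{equation}
The Born term cancels in both, and Eqs.~(\ref{nlo}) and (\ref{kernels}) give
\begin{equation}
U_0=a_s\left[I_0\Phi+(\Omega+H_+)\Delta s'\right],\qquad
U_1=a_s\left[I_1\Phi+\Omega\,\Delta s'\right].
\end{equation}
An integration by parts in $NI_1(N)=\int_0^1d(v^N)/(1-\lambda v)$ yields the
identity
\begin{equation}
\lambda I_0(N)+(1-\lambda)N I_1(N)=1 .
\end{equation}
Multiplication by $N$ corresponds to $-\xi\,\partial/\partial\xi$. Therefore the
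observable
\begin{equation}
Y(\xi)\equiv\lambda\,U_0(\xi)-(1-\lambda)\,\xi\,\frac{\partial U_1}{\partial\xi}
=a_s\left[\Phi+H_Y\otimes\Delta s'\right](\xi)
\label{monitor}
\end{equation}
contains $\Phi$ at the point $\xi$ itself, with no convolution. The quark kernel
is $H_Y(N)=\lambda(\Omega+H_+)+(1-\lambda)N\Omega$. The gluon term of $G_0$ is
$a_sK_0\Phi$, so it cancels in $G_0-K_0Y$. In $\xi$ space this combination is
\begin{equation}
E(\xi)=G_0(\xi)-\ell\,Y(\xi)
-2\int_\xi^1\frac{dv}{v}\,\frac{Y(\xi/v)}{(1-v)_+}.
\end{equation}
It satisfies $E=[1+a_s(H_0-K_0H_Y)]\Delta s'$, and we obtain
\begin{equation}
\Delta s'(\xi,\mu^2)=E(\xi)
-a_s\left[\left(H_0-\ell H_Y-2\,{\cal D}\otimes H_Y\right)\otimes E\right](\xi)
+\ord(a_s^2).
\label{local}
\end{equation}
The right-hand side contains only known kernels and charm data at one $Q^2$ and
at $\xi'\ge\xi$. In particular, no extrapolation to small $x$ is needed.

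The same data also determine the gluon at leading order.
Eq.~(\ref{monitor}) gives $\Phi=Y/a_s-H_Y\otimes E$, and from
$1/\Delta P_{qg}(N)=2N+4+4/(N-1)$ it follows that
\begin{equation}
\Delta g(\xi)=-2\xi\,\frac{\partial\Phi}{\partial\xi}+4\Phi(\xi)
+\frac4\xi\int_\xi^1d\eta\,\Phi(\eta).
\end{equation}

Eq.~(\ref{local}) is suited to $Q^2$ comparable with $m_c^2$. At larger $Q^2$
the Born term of $G_0$ is suppressed in the cross section, and $\Omega$ grows
like $Q^2/m_c^2$. A formula without this growth uses only the transverse
structure functions. By Eq.~(\ref{nlo}), $\Phi$ cancels in $G_-+R_0G_+$ if
$R_0=K_-/J$, so that
\begin{equation}
\Delta s'=\left[1-a_s(H_-+R_0H_+)\right]\left(G_-+R_0\,G_+\right)+\ord(a_s^2).
\label{transverse}
\end{equation}
For this to define a function of $\xi$, the division by $J$ must be legitimate.
Expanding $J(v)=(1-v)/(1-\lambda v)^2$ in powers of $\lambda$, we have
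\begin{equation}
J(N)=\sum_{k=0}^\infty\frac{(k+1)\lambda^k}{(N+k)(N+k+1)} .
\end{equation}
If ${\rm Re}\,N>0$ and ${\rm Im}\,N>0$, both factors in each denominator have
their phase in $(0,\pi/2)$. Every term then has a negative imaginary part. The
case ${\rm Im}\,N<0$ follows by conjugation, and for real $N>0$ every term is
positive. Hence $J$ has no zero in the right half plane, for any value of
$m_c^2/Q^2$. Moreover $N(N+1)J\ra(1-\lambda)^{-2}$ as $|N|\ra\infty$ in that
half plane, by dominated convergence.

It follows that $R_0$ is analytic for ${\rm Re}\,N>1$ and is
$\ord(|N|^2\ln|N|)$. This growth is compensated in $R_0G_+$, since $J$ and, by
Eq.~(\ref{Hplus}), $H_+$ are $\ord(|N|^{-2})$. For smooth PDFs,
Eq.~(\ref{transverse}) can thus be inverted along the usual Mellin contour. At
fixed $N$ and $\mu^2=Q^2+m_c^2$, the factor $R_0$ decreases like
$1/\ln(Q^2/m_c^2)$ at large $Q^2$.

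The construction survives an acceptance cut on the $D$ meson. Let the
acceptance $w(\zeta)$ be twice continuously differentiable, with $w(1)\neq0$.
This is the case for a cut $z>z_{\min}$ and a smooth $D_c$ which vanishes like
$(1-z)^2$. Eq.~(\ref{master}) still gives a gluon term proportional to $\Phi$
in each helicity channel. The function $J$ is replaced by
\begin{equation}
J_w(N)=\int_0^\infty dt\,e^{-Nt}\varphi(t),\qquad
\varphi(t)=\left.J(v)\,w(\zeta(v))\right|_{v=e^{-t}} .
\end{equation}
Here $\varphi(0)=0$, $\varphi'(0)=w(1)/(1-\lambda)^2$, and $\varphi''$ is
bounded. Two integrations by parts give
$|N^2J_w-\varphi'(0)|\le\sup|\varphi''|/{\rm Re}\,N$. So $J_w$ has no zero for
${\rm Re}\,N>\sup|\varphi''|/|\varphi'(0)|$, and the elimination goes through on
a contour in that region. The quark coefficients are then the weighted
$\zeta$-differential ones of Ref.~\cite{KS}, and $D_c$ enters only through $w$.

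We return to the inclusive rate and proceed to NNLO. In the difference of the
two beams the singlet terms of Eq.~(\ref{fact}) cancel, so that
\begin{equation}
\Delta s'-\Delta\bar s'=\frac{G_--\bar G_-}{C_-^q+C_-^{\bar q}}+\ord(a_s^3).
\label{odd}
\end{equation}
Here and below, denominators are to be expanded in $a_s$. The unpolarized
functions $C_h^q$ and $C_h^{\bar q}$ are given through $\ord(a_s^2)$ in
Refs.~\cite{Caola,Klann}; we need their contributions in which the $W$ couples
to charm. Eq.~(\ref{odd}) is therefore complete at NNLO and exact in $m_c$.

To obtain $\Delta\bar s'$ alone, we denote the coefficient of $a_s^2$ by a
superscript $(2)$ and define
\begin{equation}
R=R_0+a_s\,\frac{\Delta C_-^{g(2)}+R_0\,\Delta C_+^{g(2)}}{J\,\Delta P_{qg}} .
\label{R}
\end{equation}
The denominator has no zero for ${\rm Re}\,N>1$. Since
$\Delta C_+^g=-a_sJ\Delta P_{qg}+\ord(a_s^2)$, this choice gives
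$\Delta C_-^g+R\,\Delta C_+^g=\ord(a_s^3)$. We put $Z=G_-+RG_+$ and
$\bar Z=\bar G_-+R\bar G_+$, and write $C^q=C_-^q+RC_+^q$, and likewise for
$C^{\bar q}$ and $\Delta C^{\rm ps}$. Solving Eq.~(\ref{fact}) and its CP
conjugate, we find
\begin{equation}
\Delta\bar s'=\frac{\bar Z+C^{\bar q}Z-\Delta C^{\rm ps}\,\Delta\Sigma}{C^q}
+\ord(a_s^3).
\label{nnlo}
\end{equation}
The singlet $\Delta\Sigma$ is needed only at leading order. To that accuracy it
is measured by the inclusive $g_1^{W^+}+g_1^{W^-}$ in the same experiment
\cite{Forte}. Again no gluon distribution enters.

The singlet coefficients $\Delta C_\pm^{g(2)}$ and $\Delta C_\pm^{{\rm ps}(2)}$
are not known with their exact mass dependence, and we have not calculated it.
Their form for $Q^2\gg m_c^2$ follows from the factorization argument which was
used for the unpolarized process in Refs.~\cite{BvN,BHP}. Up to terms of order
$\rho$ times logarithms, $G_\pm$ can be computed with four massless flavors,
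whose PDFs are matched to those of the FFNS. We normalize the two published
inputs as follows. The massless singlet coefficients $B_g$ and $B_{\rm ps}$ of
the electromagnetic $g_1$ \cite{ZvN} are defined by
\begin{equation}
2g_1=\sum_qe_q^2\left[B_{\rm ns}(\Delta q+\Delta\bar q)
+2B_g\Delta g+2B_{\rm ps}\Delta\Sigma\right].
\end{equation}
The two-loop matching coefficients $A_g^{(2)}$ and $A_{\rm ps}^{(2)}$
\cite{BMSvN,Bierenbaum}, taken in the same factorization scheme
\cite{Hekhorn}, are defined by
\begin{equation}
\Delta c=\Delta\bar c
=\left[a_sL_m\Delta P_{qg}+a_s^2A_g^{(2)}\right]\Delta g
+a_s^2A_{\rm ps}^{(2)}\Delta\Sigma,\qquad L_m=\ln\frac{\mu^2}{m_c^2}.
\label{match}
\end{equation}

The four-flavor expression has two kinds of singlet terms. The first comes from
closed loops. For massless $s$ and $c$, charge conjugation combined with
$s\leftrightarrow c$ removes the vector-axial interference from these loops.
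They contribute only to $g_1$, adding
$\pm(B_g\Delta g+B_{\rm ps}\Delta\Sigma)$ to $G_\mp$. The second comes from
$W^+\bar c\ra\bar s$. By CP and flavor symmetry it adds
$-(b_{-h}+a_sH_{-h}^\infty)\Delta\bar c$ to $G_h$, where $H_\pm^\infty$ is
$H_\pm$ at $\lambda=1$. The matching corrections to $a_s$ and $\Delta g$ cancel
in their product at this order, and the matching of the light quarks produces
no singlet term below $\ord(a_s^3)$. Inserting Eq.~(\ref{match}), we obtain
\begin{equation}
\begin{aligned}
\Delta C_-^{g(2)}&\simeq B_g^{(2)}-L_mH_+^\infty\Delta P_{qg},&
\Delta C_-^{{\rm ps}(2)}&\simeq B_{\rm ps}^{(2)},\\
\Delta C_+^{g(2)}&\simeq-B_g^{(2)}-A_g^{(2)}-L_mH_-^\infty\Delta P_{qg},\quad&
\Delta C_+^{{\rm ps}(2)}&\simeq-B_{\rm ps}^{(2)}-A_{\rm ps}^{(2)} .
\end{aligned}
\label{asym}
\end{equation}
One order lower, the same argument gives
$\Delta C_+^{g(1)}\simeq-[\ln(Q^2/m_c^2)-S_1(N-1)-1]\Delta P_{qg}$, in agreement
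with the limit of $-J\Delta P_{qg}$.

With Eq.~(\ref{asym}), every coefficient in Eq.~(\ref{nnlo}) is known. At fixed
$N$ the only terms omitted below $\ord(a_s^3)$ are singlet terms of order
$a_s^2m_c^2/Q^2$, up to logarithms. This estimate is not uniform in $N$, so
Eq.~(\ref{asym}) should not be used close to $\xi=1$.

Expressing PDFs through structure functions is an established idea
\cite{Catani}. It has recently been worked out in momentum space for massless
quarks and unpolarized targets, where $F_L$ serves to fix the gluon
\cite{Lappi}. Our formulas carry it out for polarized scattering with a massive
quark. Here Eq.~(\ref{master}) makes the inversion explicit and allows its
existence to be proved for every $m_c^2/Q^2$.

\section{Conclusions}

We have studied how the polarized strange quark distribution can be separated
from the gluon in CC charm production. At $\ord(\alpha_s)$ the gluon appears
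only through $\Delta P_{qg}\otimes\Delta g$, evaluated at
$x(1+m_c^2/\zeta Q^2)$. No cut in $z$ cancels this term, but the $y$ dependence
of the same reaction measures it. As a result $\Delta s'$ and $\Delta\bar s'$
are determined at NLO, with the exact charm mass, by data at one value of
$Q^2$. The external determination of $\Delta g$ required in Ref.~\cite{Sudoh}
is no longer needed, and for the inclusive charm rate neither is a
fragmentation model. At NNLO the difference $\Delta s'-\Delta\bar s'$ is
obtained with the exact mass, and each distribution separately up to singlet
terms of order $\alpha_s^2m_c^2/Q^2$.

The extracted distributions contain a Cabibbo-suppressed admixture of about
5\% of $\Delta d$ or $\Delta\bar d$. Because of the valence $d$ quark, $\Dbar$
production remains the cleaner channel. The method requires data at several
beam energies, and it effectively differentiates them in $x$, which amplifies
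statistical errors. We have not estimated the luminosity needed. The same
structure functions can be measured in $e^\pm\vec p$ collisions, where the
weights of $G_-$ and $G_+$ in Eq.~(\ref{xsec}) are interchanged. Once the
polarized singlet coefficients are calculated with their full mass dependence,
they can be inserted directly into Eqs.~(\ref{R}) and (\ref{nnlo}).

\end{document}
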